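# Strategic Apple Tasting with More Than Two Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decision-makers often choose among several offers, face agents who modify their features to obtain a better one, and observe only the outcome of the offer they make. For two actions and linear rewards, Harris, Podimata and Wu obtained $\tilde O(\sqrt T)$ regret against stochastic agents. They asked whether sublinear *Stackelberg regret* is possible with three or more actions. We answer this question for the benchmark of the best of all policies in hindsight. Under their assumption that the context density is bounded below, the answer is no in every dimension $d\ge3$. If the density is bounded above, the answer is yes, and we determine the minimax regret up to logarithmic factors. It is $T^{d/(d+2)}$ for three actions (when $d\ge6$) and $T^{(d+1)/(d+3)}$ for every larger number of actions (when $d\ge3$). The upper bounds hold against adaptive adversaries, and the second needs no assumption on the form of the rewards. The lower bounds hold for i.i.d. agents and *known* linear reward functions.

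## 1 Introduction

A bank that receives a loan application may reject it, offer a small loan, or offer a large one. An employer may reject a candidate, offer an internship, or offer a permanent position. Applicants agree on which outcome is best and adjust their observable attributes to obtain it. The decision-maker sees only the adjusted attributes and the consequences of its own decision.

With two actions and linear rewards, manipulation can be undone. If agents can move a distance $\delta$, then shifting the optimal decision boundary by $\delta$ gives every agent the action they would have received had they been truthful. Harris, Podimata and Wu [13] show how to learn this boundary from one-sided, or *apple tasting*, feedback. With three actions, no policy need achieve the truthful optimum [14]. They therefore ask whether the principal can at least compete with the best policy *given that agents strategize*.

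This is a different kind of learning problem. The agents who obtain the top action always form a union of balls of radius $\delta$, whereas those who should obtain it may form a wedge or a thin slab. The principal must decide which mistakes to make, and the best choice depends on where the agents are. *The principal therefore has to learn the distribution of the true contexts, which is exactly what manipulation conceals.*

### 1.1 Contributions

We study a principal with $K$ actions who faces $T$ agents with contexts in $\mathbb R^d$. Our main result determines the minimax Stackelberg regret for linear rewards and *smooth* contexts, meaning contexts whose density is at most $L$ times the uniform density. For fixed $d$, $K$, $\delta\le1/10$ and sufficiently large $L$, the rates are as follows.

| Actions | Minimax regret | Dimension | Reference |
|---|---|---|---|
| $K=2$ | $\tilde\Theta(\sqrt T)$ | any | Proposition B.6 (for comparison) |
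| $K=3$ | $\tilde\Theta(T^{d/(d+2)})$ | $d\ge6$ | Theorems 3.3 and 4.1 |
| $K\ge4$ | $\tilde\Theta(T^{(d+1)/(d+3)})$ | $d\ge3$ | Theorems 3.2 and 4.1 |

The third action turns a parametric problem into a nonparametric one, the fourth makes it strictly harder, and further actions leave the exponent unchanged.

The rate in the last row is achievable for *arbitrary* rewards (Theorem 3.2). With four actions, knowing that the rewards are linear, and even knowing their coefficients, therefore does not improve the exponent. Theorem 3.2 also shows that one can compete with *all* classifiers in binary strategic classification with smooth contexts, which is impossible when agents cannot manipulate.

Some bound on the density is necessary. Under the assumption of [13] alone, regret is $\Omega(T)$ for every $K\ge3$, even if each true context is revealed after the decision (Theorem 4.2).

Our results are statistical: the algorithm is not computationally efficient, and constants may be exponential in $d$. For $K=3$ and $d\in\{3,4,5\}$, we only place the exponent between $d/(d+2)$ and $(d+1)/(d+3)$.

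### 1.2 Related work

**Learning with strategic agents.** Strategic classification was formalized by Hardt et al. [12], and online versions appear in [1, 5, 6]. Hutton, Melrod and Shao [15] obtain $O(\sqrt{T\log|\mathcal H|})$ regret against a finite class $\mathcal H$, with two actions and a label observed in every round. PAC guarantees for parametric classes appear in [8, 20]. Trachtenberg and Rosenfeld [21] observe that manipulation restricts which nonlinear classifiers can be induced.

Closest to this paper are [13], whose question we answer, and Harris, Agarwal, Podimata and Wu [14], whose multi-action response model we use. The latter characterize when the truthful optimum can be implemented, and learn it offline under a reward-gap assumption. We make neither an implementability assumption nor a gap assumption.

**Partial feedback and smoothed adversaries.** Obtaining truthful data from a constant policy is an idea of [1, 13]. Our tree of exponential-weights algorithms follows Cesa-Bianchi et al. [3], and our treatment of smooth adaptive adversaries follows the bracketing approach of Haghtalab, Roughgarden and Shetty [11]. Our lower bounds combine Assouad's method with the costly-information argument from partial monitoring [4]. Penalizing classifiers that would reveal information also appears in the lower bounds of [15].

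**Unions of balls.** Jog [16] studies learning unions of equal balls under Gaussian distributions. Lemma B.1 is a consequence of Kneser's inequality [17]. The segment case of Lemma B.2 is an analogue of the polytope approximation theorems of Dudley [7] and Bronshtein and Ivanov [2], and its proof uses the idea behind Minty's parametrization [19].

## 2 Setting and background

Let $B(z,r)$ denote a closed Euclidean ball. Contexts lie in $\mathcal X=B(0,1)\subset\mathbb R^d$, with $d\ge3$ unless stated otherwise. The actions are $0,\dots,K-1$, and every agent prefers higher actions.

A *policy* is given by closed *target sets* $R_1,\dots,R_{K-1}\subseteq\mathbb R^d$. With $R_0=\mathbb R^d$, it assigns the action $\pi(z)=\max\{k:z\in R_k\}$ to a report $z\in\mathbb R^d$. We write $S_k=\{\pi\ge k\}$. Closedness serves only to ensure that best responses exist.

**Definition 2.1** (Lazy best response [13, 14]). Let $\delta\in(0,1]$ be a known budget. An agent with context $x$ obtains the action
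$$a_\pi(x)=\max\{k:\operatorname{dist}(x,R_k)\le\delta\}$$
by reporting a point of $S_{a_\pi(x)}$ nearest to $x$. Remaining ties are broken by a fixed Borel rule.

> **Protocol.** For $t=1,\dots,T$:
> 1. Based on the past, an adversary chooses the law of a hidden context $x_t$ and hidden mean rewards $r_t\in[-1,1]^K$.
> 2. Using the past and fresh randomness, the principal selects and announces a policy $\pi_t$.
> 3. The agent reports $x_t'$ and obtains $a_t=a_{\pi_t}(x_t)$.
> 4. The principal observes $x_t'$ and a reward $\tilde r_t\in[-1,1]$ with conditional mean $r_t(a_t)$.

Rewards are *linear* if $r_t(a)=r(a,x_t)$ for fixed affine functions $r(a,\cdot)$ that map $\mathcal X$ into $[-1,1]$. Apple tasting is the special case in which action $0$ has a known constant reward. Compared with [13], we allow an intercept for every action and use bounded observations in place of sub-Gaussian noise.

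**Definition 2.2** (Stackelberg regret).
$$\operatorname{Reg}(T)=\sup_\pi\sum_{t=1}^T r_t(a_\pi(x_t))-\sum_{t=1}^T r_t(a_t).$$

The supremum is over all policies. For two actions and linear rewards it is attained by a shifted halfspace, so it agrees with the benchmark of [13].

Throughout, $c$ and $C$ are positive constants that depend only on $d,\delta,K$ and the smoothness parameter $L$. Asymptotic notation hides such constants, and a tilde also hides powers of $\log T$. We take $T$ sufficiently large. Complete proofs are in the appendices.

## 3 Strategic classification with many actions

Our upper bounds use the standard assumption of smoothed online learning.

**Assumption 3.1** (Smooth contexts). Conditionally on the past, $x_t$ has density at most $L$ with respect to the uniform distribution on $\mathcal X$.

The distribution may change adaptively, and the principal need not know $L$. The algorithm has three ingredients.

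**Covering the policies.** For a closed set $S$, let $D_S(x)$ be $\operatorname{dist}(x,S)$ clipped to $[\delta/2,2\delta]$. Put
$$\mathsf D(S,S')=\sup_{x\in\mathcal X}|D_S(x)-D_{S'}(x)|.$$
The distance between two policies is the largest distance between corresponding target sets. Although target sets are arbitrary, each is within $\eta$ of a set of $O(\eta^{-(d-1)/2})$ points (Corollary B.3).

**Collecting clean data.** No agent moves in response to a constant policy. We deploy one in a random $\varepsilon$ fraction of the rounds, and learn only from those rounds.

**Chaining.** Two policies at distance $\eta$ treat only an $O(\eta)$ fraction of the agents differently. Nearby policies can therefore be compared with little variance, and we organize these comparisons in a tree.

> **Algorithm 1: Chaining over target sets.**
> *Input:* a policy class $\Pi$, a precision $\varepsilon=2^{-J}$, and a finite $2^{-j}$-cover $\mathcal C_j$ of $\Pi$ for each $j=1,\dots,J$.
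>
> Assign to each $\pi\in\Pi$ a path $(\pi^1,\dots,\pi^J)$ with $\pi^j\in\mathcal C_j$ and $\mathsf D(\pi,\pi^j)\le2^{-j}$. The distinct prefixes form a tree. A node $v$ carries its last entry $\pi_v$, and the root carries the constant policy $0$. Each internal node of depth $j$ runs exponential weights over its children with rate $\varepsilon^22^j$.
>
> In round $t$:
> - With probability $\varepsilon$, deploy the constant policy for a uniformly random action $a_t$, and set $\hat\ell_t(a)=\frac K\varepsilon(1-\tilde r_t)\mathbf 1\{a=a_t\}$. Give each leaf $v$ the loss $\hat L_t(v)=\hat\ell_t(a_{\pi_v}(x_t))$, and each internal node the weighted average of its children's losses. Then update all weights.
> - Otherwise, walk randomly from the root to a leaf according to the weights, and deploy the policy of that leaf. All estimated losses are zero.

**Theorem 3.2.** *Under Assumption 3.1, for every $K\ge2$, $d\ge3$ and arbitrary rewards, Algorithm 1 with suitable inputs satisfies*
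$$\mathbb E[\operatorname{Reg}(T)]=O\big(T^{(d+1)/(d+3)}\log^2T\big).$$

*Proof sketch.* There are about $\varepsilon T$ clean rounds, and comparisons at depth $j$ have variance $O(2^{-j})$ per clean sample. Each level therefore costs $O(\varepsilon T)$, provided that $\log|\mathcal C_j|\le T\varepsilon^32^j$. For the class of all policies this holds with $\varepsilon\approx T^{-2/(d+3)}$. ∎

### 3.1 Three actions

With three actions, linearity of the rewards saves one dimension.

**Theorem 3.3.** *Under Assumption 3.1, for $K=3$, $d\ge6$ and unknown linear rewards, Algorithm 1 with suitable inputs satisfies*
$$\mathbb E[\operatorname{Reg}(T)]=O\big(T^{d/(d+2)}\log^2T\big).$$

*Proof sketch.* A shifted halfspace decides optimally between actions $0$ and $1$, so only $R_2$ matters. Enlarge $R_2$ as far as possible without admitting new agents for whom action $2$ is a mistake. Suppose a deserving agent $x$ only just reaches a target $z$. Then some undeserving agent $y$ prevents $z$ from moving toward $x$, and the triangle with vertices $x,y,z$ lies in the Voronoi cell of $z$. Targets whose cells contain large triangles can be thinned to $O(\eta^{-(d-2)/2})$ points. A small triangle arises only when $x$ is nearly undeserving, so its target needs less precision. Grouping targets by triangle area gives a smaller class that nearly dominates every policy. ∎

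## 4 Lower bounds

Algorithm 1 discards all manipulated data. The next theorem shows that using such data cannot improve either exponent, whatever policies are deployed.

**Theorem 4.1.** *Let $d\ge3$, $\delta\le1/10$ and $K\ge3$. There are linear rewards with $r(0,\cdot)=0$ and a constant $L_0$ with the following property. For every algorithm and every large $T$, some i.i.d. contexts satisfying Assumption 3.1 with $L=L_0$ force*
$$\mathbb E[\operatorname{Reg}(T)]\ge\begin{cases}c\,T^{d/(d+2)}&\text{if }K=3,\\ c\,T^{(d+1)/(d+3)}&\text{if }K\ge4.\end{cases}$$
*The algorithm may know the reward functions.*

*Proof sketch.* A fixed population of test agents imposes a constant loss on any policy far from a certain reference policy. Near the reference boundary we place $N$ cells of thickness $h^2$ and mass $m$, with $Nm\asymp h^2$. Each cell may hide a *prize*, and trying to collect it incurs a known *toll*. The attempt pays off when the prize is present, but not on average.

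Near the reference policy, the agents in a cell must move. If an agent reports $z$, then so do many agents on the segment between them and $z$. We show that each cell is consequently pooled with $\Omega(h^{-2})$ times its own mass. A round therefore yields $O(h^2m)$ information about a cell, compared with $O(m)$ for a costly clean round. Taking $Th^2m\asymp1$ gives regret $\Omega(1/m)$.

With three actions, we arrange the cells along a set of dimension $d-2$, so $m=h^d$. A fourth action lets gains and losses lie on opposite sides of a whole hypersurface, so $m=h^{d+1}$. ∎

### 4.1 Beyond smooth contexts

The $\tilde O(\sqrt T)$ bound of [13] assumes only that the density is bounded *below*. That assumption is insufficient once there is a third action.

**Theorem 4.2.** *In the setting of Theorem 4.1, there are constants $c_0,c>0$ with the following property. For every algorithm and every $T$, some i.i.d. contexts with density at least $c_0$ times the uniform density force $\mathbb E[\operatorname{Reg}(T)]\ge cT$. This holds even if $x_t$ is revealed after each round.*

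In particular, sublinear Stackelberg regret is impossible for adversarial contexts.

## 5 Conclusion

With three or more actions, the best response to manipulation depends on the fine structure of the agent population. This structure can be learned when contexts are smooth, at one rate for three actions and at a strictly slower rate for four or more. Several questions remain.

**Low dimensions.** The exact exponent is open for three actions with $d\le5$, and for more actions with $d\le2$.

**Two-sided density bounds.** The densities in Theorem 4.1 vanish on part of $\mathcal X$. We do not know whether bounding the density both above and below changes the rates.

**Lotteries.** As in [13], agents respond to a deterministic policy. Letting them respond to a lottery over actions would change both the benchmark and the information carried by a report.

## A Useful inequalities

**Lemma A.1** (Maximal inequality; cf. [9]). *Consider $M$ martingale difference sequences $(\xi^i_t)_{t\le T}$ with $|\xi^i_t|\le b$ and conditional second moments at most $v$. Then*
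$$\mathbb E\max_i\sum_t\xi^i_t\le2\sqrt{Tv\log M}+b\log M.$$
*In particular, given $M$ adapted sequences of events with conditional probabilities at most $q$, the largest number of occurrences has expectation at most $2Tq+2\log M$.*

*Proof.* For $\lambda\le1/b$, the inequality $e^s\le1+s+s^2$ for $s\le1$ gives $\mathbb E\exp(\lambda\sum_t\xi_t^i)\le e^{\lambda^2Tv}$. By Jensen's inequality, the expected maximum is at most $\log M/\lambda+\lambda Tv$. Optimize over $\lambda$. For the last claim, center the indicators. ∎

**Lemma A.2** (Exponential weights; see [10, 18]). *With $M$ experts, nonnegative losses $\ell_t(i)$ and rate $\lambda$, exponential weights has regret at most $\log M/\lambda+\frac\lambda2\sum_t\max_i\ell_t(i)^2$.*

Rounds in which all experts have the same loss affect neither the weights nor the regret, so they may be omitted from the sum.

## B Proofs for Section 3

### B.1 The geometry of target sets

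For a closed set $S$ and $z\in S$, the Voronoi cell $V_S(z)=\{v:\|v-z\|=\operatorname{dist}(v,S)\}$ is convex and contains $z$. Define the shell
$$\operatorname{Sh}(S,\eta)=\{x\in\mathcal X:|\operatorname{dist}(x,S)-\delta|\le\eta\}.$$
Replacing $S$ by $S\cap B(0,3)$ changes neither $D_S$ nor the shells with $\eta\le\delta$.

**Lemma B.1.** *For every closed $S$, $\operatorname{vol}(\operatorname{Sh}(S,\eta))\le C\eta$.*

*Proof.* We may assume $\eta\le\delta/4$ and $\emptyset\ne S\subseteq B(0,3)$. Take a finite $\eta$-net $S'\subseteq S$, and let $F(r)=\operatorname{vol}\{x:\operatorname{dist}(x,S')\le r\}$. For $\lambda\ge1$, shrinking by the factor $1/\lambda$ about $z\in S'$ maps $V_{S'}(z)\cap B(z,\lambda r)$ into $V_{S'}(z)\cap B(z,r)$. Hence $F(\lambda r)\le\lambda^dF(r)$. The shell therefore has volume at most $F(\delta+2\eta)-F(\delta-2\eta)\le C\eta$. ∎

**Lemma B.2** (Thinning). *Let $S\subseteq B(0,3)$ be compact, $\mathcal X_0\subseteq\mathcal X$, $j\in\{1,2\}$ and $\alpha,r\in(0,1]$. Suppose every $x\in\mathcal X_0$ has a nearest point $z(x)\in S$ such that $V_S(z(x))\cap B(0,3)$ contains a $j$-simplex $Q(x)$ of $j$-dimensional volume at least $\alpha$. Then some $S'\subseteq S$ with $|S'|\le C\alpha^{-1}r^{-(d-j)}$ satisfies*
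$$\operatorname{dist}(x,S')^2\le\operatorname{dist}(x,S)^2+r^2\qquad\text{for all }x\in\mathcal X_0.$$

*Proof.* Put $F(x)=z(x)+\frac12(x+Q(x))$. Choose a maximal family of points whose sets $F(x)$ are at pairwise distance more than $r$. The $r/2$-neighborhoods of these sets are disjoint, lie in $B(0,6)$, and each have volume at least $c\alpha r^{d-j}$. This bounds the size of the family. Let $S'$ consist of the corresponding points $z(x)$.

Fix $x\in\mathcal X_0$. By maximality, $F(x)$ is within $r$ of $F(\bar x)$ for some chosen $\bar x$. Write $z=z(x)$ and $\bar z=z(\bar x)$. There are $v=(x+w)/2$ with $w\in Q(x)$, and $\bar v\in V_S(\bar z)$, such that $\|(z+v)-(\bar z+\bar v)\|\le r$.

The function $f(\cdot)=\|\cdot-\bar z\|^2-\|\cdot-z\|^2$ is affine, nonnegative on $V_S(z)$, and nonpositive on $V_S(\bar z)$. Therefore
$$f(x)\le2f(v)\le2\big(f(v)-f(\bar v)\big)=4\langle v-\bar v,z-\bar z\rangle\le\|v-\bar v+z-\bar z\|^2\le r^2.\qquad∎$$

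Call a compact set $S\subseteq B(0,3)$ *$\alpha$-wide* if $V_S(z)\cap B(0,3)$ contains a triangle of area at least $\alpha$ for every $z\in S$. Voronoi cells grow when points are deleted, so compact subsets of $\alpha$-wide sets are $\alpha$-wide.

**Corollary B.3.** *Let $\eta,\alpha\in(0,1]$. Every closed $S$ has a subset $S'\subseteq S\cap B(0,3)$ with $\mathsf D(S,S')\le\eta$ and $|S'|\le C\eta^{-(d-1)/2}$. If $S$ is $\alpha$-wide, there is such a subset with $|S'|\le C\alpha^{-1}\eta^{-(d-2)/2}$.*

*Proof.* Assume $\emptyset\neq S\subseteq B(0,3)$ and take $r^2=\delta\eta$. Increasing a squared distance by $r^2$ increases the clipped distance by at most $\eta$.

For the first claim, apply Lemma B.2 to the points with $\operatorname{dist}(x,S)\ge\delta/4$, using the segments $Q(x)=[z(x),x]$. Then add a $\delta/4$-net of $S$, which has constant size and keeps all other points within $\delta/2$. For the second claim, apply Lemma B.2 with $j=2$ and $\mathcal X_0=\mathcal X$. ∎

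By rounding points to a grid, the subsets of $B(0,3)$ with at most $M$ points have an $\eta$-cover of log-size at most
$$CM\log(2/\eta).\tag{1}$$

### B.2 Proof of Theorem 3.2

**Theorem B.4.** *Suppose Assumption 3.1 holds and $\log|\mathcal C_j|\le T\varepsilon^32^j$ for $1\le j\le J$. Then Algorithm 1 satisfies*
$$\mathbb E\sup_{\pi\in\Pi}\sum_t\big(r_t(a_\pi(x_t))-r_t(a_t)\big)\le C\varepsilon TJ.$$
*Moreover, for every $k\ge1$ and $\eta\ge\varepsilon$,*
$$\mathbb E\sup_{\pi\in\Pi}\big|\{t:x_t\in\operatorname{Sh}(R_k(\pi),\eta)\}\big|\le C\eta T.\tag{2}$$

*Proof.* The number of nodes at depth $j$ has logarithm at most $T\varepsilon^32^{j+1}$. For such a node $v$, let $E_v=\bigcup_{k\ge1}\operatorname{Sh}(R_k(\pi_v),2^{1-j})$ if $2^{1-j}<\delta/2$, and let $E_v=\mathcal X$ otherwise. By Lemma B.1,
$$\mathbb P(x_t\in E_v\mid\text{past})\le C2^{-j}.$$
Every policy whose path passes through $v$, and the policy of every descendant of $v$, is within $2^{1-j}$ of $\pi_v$. All of them therefore induce the same action as $\pi_v$ outside $E_v$.

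Write $\ell_t(\pi)=1-r_t(a_\pi(x_t))$ and $\hat\ell_t(\pi)=\hat\ell_t(a_\pi(x_t))$. Given the past and $(x_t,r_t)$, the second is an unbiased estimate of the first. Hence the algorithm's expected loss is at most $2\varepsilon T+\mathbb E\sum_t\hat L_t(v_0)$, where $v_0$ is the root. If $\pi$ has path $v_0,\dots,v_J$, then
$$\sum_t\big(\hat L_t(v_0)-\ell_t(\pi)\big)=\sum_{j<J}\sum_t\big(\hat L_t(v_j)-\hat L_t(v_{j+1})\big)+\sum_t(\hat\ell_t-\ell_t)(\pi_{v_J})+\sum_t\big(\ell_t(\pi_{v_J})-\ell_t(\pi)\big).$$
We bound the expected supremum of each term.

*First term.* Let $n_v$ count the exploration rounds with $x_t\in E_v$. In all other rounds, the children of $v$ have equal losses. By Lemma A.2, level $j$ contributes at most $2\varepsilon T+2K^22^jn_{v_j}$. By Lemma A.1, the maximum of $n_v$ at depth $j$ has expectation at most $CT(\varepsilon2^{-j}+\varepsilon^32^j)\le CT\varepsilon2^{-j}$. Each level thus contributes at most $C\varepsilon T$.

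*Second term.* Telescope along the path. The root's term does not depend on $\pi$ and has mean zero. An edge from depth $j$ to depth $j+1$ contributes a martingale whose increments are bounded by $C/\varepsilon$ and vanish unless $x_t\in E_{v_j}$. Their conditional second moments are at most $C2^{-j}/\varepsilon$. By Lemma A.1, the maximum over these edges has expectation at most $C(T\varepsilon+T\varepsilon^22^j)\le C\varepsilon T$.

*Third term.* It is at most twice the number of rounds with $x_t\in E_{v_J}$. By Lemma A.1, its expected supremum is at most $C\varepsilon T$.

Finally, (2) is trivial unless $2\eta<\delta/2$. In that case $\operatorname{Sh}(R_k(\pi),\eta)\subseteq\operatorname{Sh}(R_k(\pi_{v_J}),2\eta)$, and Lemmas A.1 and B.1 apply. ∎

*Proof of Theorem 3.2.* By Corollary B.3 and (1), the class of all policies has an $\eta$-cover of log-size $H(\eta)\le C\eta^{-(d-1)/2}\log(2/\eta)$. Since $d\ge3$,
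$$\eta H(\eta)\le C\varepsilon^{-(d-3)/2}\log(2/\varepsilon)\qquad\text{for }\varepsilon\le\eta\le1.$$
The right side is at most $T\varepsilon^3$ for a suitable power of two $\varepsilon\asymp(\log T/T)^{2/(d+3)}$. Apply Theorem B.4. ∎

### B.3 Proof of Theorem 3.3

Assume $\sqrt\varepsilon<\delta$, and let $\Gamma=\{\delta,\delta/2,\delta/4,\dots\}\cap[\sqrt\varepsilon,\delta]$. Let $\Pi_\varepsilon$ be the class of policies in which $R_1$ is a halfspace, $\emptyset$ or $\mathbb R^d$, and
$$R_2=Z_0\cup\bigcup_{\gamma\in\Gamma}Z_\gamma\subseteq B(0,3).$$
Here, with the constant $C$ from Corollary B.3, we require that

- $|Z_0|\le C(\sqrt\varepsilon/2)^{-(d-1)/2}$;
- $Z_\gamma$ is $(\delta\gamma/12)$-wide and $|Z_\gamma|\le C(\delta\gamma/12)^{-1}(\varepsilon/\gamma)^{-(d-2)/2}$.

This class does not depend on the rewards. For the analysis, put
$$g(x)=r(2,x)-\max\{r(0,x),r(1,x)\},\qquad b(x)=\operatorname{dist}(x,\{g\le0\}).$$
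The function $g$ is $2$-Lipschitz on $\mathbb R^d$, and $|g|\le2$ on $\mathcal X$.

**Lemma B.5.** *For every policy $\pi$ there is $\pi'\in\Pi_\varepsilon$ such that, for all $x\in\mathcal X$,*
$$r(a_\pi(x),x)-r(a_{\pi'}(x),x)\le C\sum_{\gamma\in\Gamma}\gamma\,\mathbf 1\{x\in\operatorname{Sh}(R_2(\pi'),\varepsilon/\gamma)\}+4\sqrt\varepsilon\,\mathbf 1\{0<b(x)<2\sqrt\varepsilon\}.$$

*Proof.* Let $R_1(\pi')$ be the shifted halfspace that is reachable exactly when $r(1,x)\ge r(0,x)$. Write $R=R_2(\pi)$ and $R'=R_2(\pi')$. The left side is then at most
$$g(x)\big(\mathbf 1\{\operatorname{dist}(x,R)\le\delta\}-\mathbf 1\{\operatorname{dist}(x,R')\le\delta\}\big).\tag{3}$$

We now construct $R'$. Let $E$ be the closure of $\{y\in\mathbb R^d:g(y)\le0,\ \operatorname{dist}(y,R)>\delta\}$, and put
$$S=\{z:\operatorname{dist}(z,E)\ge\delta\}\supseteq R.$$
Let $\Sigma_\gamma$ consist of the points $z\in S\cap B(0,3)$ for which $V_S(z)\cap B(0,3)$ contains a triangle of area at least $\delta\gamma/12$. This set is compact, by taking limits of triangles, and it is $(\delta\gamma/12)$-wide. Using Corollary B.3, thin $S$ to $Z_0$ at precision $\sqrt\varepsilon/2$, and thin $\Sigma_\gamma$ to $Z_\gamma$ at precision $\varepsilon/\gamma$. Let $R'\subseteq S$ be the union of these sets.

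There are two ways for (3) to be positive.

**Case 1:** $g(x)<0$, and $x$ reaches $R'$ but not $R$. Then $x\in E$, so $\operatorname{dist}(x,R')=\delta$. The term with $\gamma=\delta$ bounds (3).

**Case 2:** $g(x)>0$, and $x$ reaches $R$ but not $R'$. If $b(x)<2\sqrt\varepsilon$, the last term bounds (3). Otherwise take the largest $\gamma\in\Gamma$ with $\gamma\le b(x)$. Then $g(x)\le C\gamma$, so it suffices to show that $\operatorname{dist}(x,R')\le\delta+\varepsilon/\gamma$.

Let $z$ be a point of $S$ nearest to $x$, and put $\rho=\|x-z\|\le\delta$. Since $x$ does not reach $Z_0$, we have $\rho>\delta-\gamma/2\ge\delta/2$. Put $\nu=(x-z)/\rho$.

For small $t>0$, the point $z+t\nu$ is closer to $x$ than $z$ is, so it lies outside $S$. Hence some $y_t\in E$ satisfies $\|y_t-z-t\nu\|<\delta\le\|y_t-z\|$, which implies $\langle y_t-z,\nu\rangle>0$. A limit point $y\in E$ as $t\to0$ satisfies $\|y-z\|=\delta$, and the angle $\phi$ between $y-z$ and $\nu$ is at most $\pi/2$.

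Every point of $S$ is at distance at least $\delta$ from $y$. Thus $V_S(z)$ contains $x$, $y$ and $z$, all of which lie in $B(0,3)$. Since $g(y)\le0$,
$$\gamma\le\|x-y\|\le(\delta-\rho)+2\delta\sin(\phi/2)\le\gamma/2+\sqrt2\,\delta\sin\phi.$$
The triangle with vertices $x,y,z$ therefore has area $\frac12\rho\delta\sin\phi\ge\delta\gamma/(8\sqrt2)\ge\delta\gamma/12$. So $z\in\Sigma_\gamma$, and $\operatorname{dist}(x,Z_\gamma)\le\delta+\varepsilon/\gamma$. ∎

*Proof of Theorem 3.3.* Fix $\eta\in[\varepsilon,1]$. Thin each component of $R_2$ at precision $\eta/2$, unless it is already smaller than the resulting bound. This leaves at most
$$M(\eta)=C\max\{\eta,\sqrt\varepsilon\}^{-(d-1)/2}+C\sum_{\gamma\in\Gamma}\gamma^{-1}\max\{\eta,\varepsilon/\gamma\}^{-(d-2)/2}$$
points. Since $d\ge6$,
$$\eta M(\eta)\le C\varepsilon^{-(d-3)/4}+C\varepsilon^{-(d-4)/2}\sum_{\gamma\in\Gamma}\gamma^{(d-6)/2}\le C\varepsilon^{-(d-4)/2}\log(2/\varepsilon).$$
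The choices of $R_1$ have a cover of log-size $C\log(2/\eta)$, obtained by rounding the unit normal and an offset in $[-1,3]$. By (1), Theorem B.4 therefore applies to $\Pi_\varepsilon$ for a suitable $\varepsilon\asymp(\log^2T/T)^{2/(d+2)}$. The regret against $\Pi_\varepsilon$ is $O(\varepsilon T\log T)$.

It remains to sum the bound of Lemma B.5 over the rounds. By (2), each $\gamma$ contributes at most $C\varepsilon T$ to the expected supremum. The fixed set $\{0<b<2\sqrt\varepsilon\}$ lies within $2\sqrt\varepsilon$ of the union of at most two hyperplanes. It has conditional probability $O(\sqrt\varepsilon)$, so the last term contributes $O(\varepsilon T)$. ∎

### B.4 Two actions

For comparison, we record the two-action rate under the same assumption, using a variant of the explore-then-commit algorithm of [13].

**Proposition B.6.** *For $K=2$, any $d\ge1$ and linear rewards, the minimax regret under Assumption 3.1 is $\tilde\Theta(\sqrt T)$.*

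*Proof.* The lower bound is the standard two-armed one, with rewards that do not depend on the context [18].

For the upper bound, write $r(1,x)-r(0,x)=\langle w,\tilde x\rangle$, where $\tilde x=(x,1)$ and $\|w\|\le2$. We may assume $w\ne0$. Smoothness gives $\mathbb P(|\langle v,\tilde x_t\rangle|\le\eta\mid\text{past})\le C\eta$ for all unit vectors $v$. Hence $\mathbb E[\tilde x_t\tilde x_t^\top\mid\text{past}]\succeq cI$.

Deploy uniformly random constant policies. Let $\hat w_n$ be the least squares estimate from the responses $2(2a_t-1)\tilde r_t$, $t\le n$, projected onto $B(0,2)$. Apply Azuma's inequality to the entries of the Gram matrix and of the noise term. With probability at least $1-1/T$, it gives $\|\hat w_n-w\|\le e_n:=C\sqrt{\log T/n}$ for all $n\le T$.

Stop at the first $n$ with $n\|\hat w_n\|\ge\sqrt T\log T$, and deploy the shifted halfspace for $\hat w_n$ thereafter. If the error bounds hold up to this time, exploration costs $O(n\|w\|)=O(\sqrt T\log T)$, and $n\|w\|\ge\frac12\sqrt T\log T$ upon stopping. A later mistake requires $|\langle w,\tilde x_t\rangle|\le\sqrt2e_n$. Such mistakes cost $O(Te_n^2/\|w\|)=O(\sqrt T)$ in expectation. ∎

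## C Proofs for Section 4

### C.1 Rewards and test agents

Rescale lengths so that $\delta=1$ and $\mathcal X\supseteq B(0,10)$. Let $s=1/100$, and let $u$ be an affine function with unit gradient $n$. We use the first $K$ of the rewards
$$r(0,\cdot)=-u,\quad r(1,\cdot)=u,\quad r(2,\cdot)=s,\quad r(3,\cdot)=s+u/2,\quad r(k,\cdot)=-1\ \ (k\ge4).$$
In the actual instance, we add $u$ to every reward and multiply by a positive constant, so that $r(0,\cdot)=0$ and all means lie in $[-1/2,1/2]$. This only rescales regret, so we compute with the displayed values. Observed rewards take values in $\{-1,1\}$.

We use two geometries. Each has a *reference policy*, with $R_1=\{u\ge1\}$, and a distinguished point $x^\circ$.

**Geometry I** ($K=3$). Let $n$ be the first basis vector and $x^\circ=(-0.28,0.96,0,\dots,0)$. Put $u(x)=\langle n,x-x^\circ\rangle+s/2$. The reference policy has $R_2=\{0\}$. The point $\bar x=x^\circ-(s/2)n$ satisfies $u(\bar x)=0$ and $1<\|\bar x\|<2$. Set
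$$z^+=0,\qquad z^-=\bar x+n,\qquad k^+=2,\qquad k^-=1.$$

**Geometry II** ($K\ge4$). Take unit vectors $e,n$ with $\langle e,n\rangle=-1/4$. Put $u(x)=\langle n,x-2e\rangle$ and $x^\circ=3e$. The reference policy has $R_2=\{0,3.5e\}$, $R_3=\{2e\}$, and no higher targets. Set
$$z^+=2e,\qquad z^-=3.5e,\qquad k^+=3,\qquad k^-=2.$$

For a finite measure $\mu$, write
$$\Delta(\pi,\mu)=\int\big(r(a_\pi(x),x)-r(a_{\rm ref}(x),x)\big)\,d\mu(x).$$
Let $U$ be the union of the unit balls centered at the points of $S_2^{\rm ref}$.

**Lemma C.1.** *The only unit balls contained in $U\cup\{|u|\le2s\}$ are those centered at points of $S_2^{\rm ref}$.*

*Proof.* In Geometry I, let $e$ be any unit vector orthogonal to $n$. In both geometries the centers lie on the line $\mathbb Re$, and the component $n_\perp$ of $n$ orthogonal to $e$ has norm more than $0.96$.

Let $z\notin S_2^{\rm ref}$. Since $d\ge3$, there is a great circle of $\partial B(z,1)$ whose plane is orthogonal to $e$ and parallel to $n_\perp$. The balls of $U$ meet the hyperplane $z+e^\perp$ in concentric balls, so the part of the circle inside $U$ lies in a single ball of $U$. That ball is not centered at $z$, so it contains no two antipodal points of the circle. It therefore covers at most half of the circle.

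On the circle, $u=u(z)+\|n_\perp\|\cos\psi$. The condition $|u|\le2s$ confines $\cos\psi$ to an interval of length less than $1/20$, which accounts for less than half of the circle. So the circle is not covered. ∎

Call a policy *$\kappa$-tame* if both of the following hold.

- **(T1)** For each $k\ge2$, the sets $S_k\cap B(0,6)$ and $S_k^{\rm ref}$ are within Hausdorff distance $\kappa$, or are both empty.
- **(T2)** In Geometry I, $\operatorname{dist}(z^-,S_1)\le\kappa$ and $\operatorname{dist}(\bar x,S_1)\ge1-\kappa$.

**Lemma C.2** (Test agents). *For every $\kappa>0$ there are $c_\kappa>0$ and a probability measure $\tau$ with bounded density and compact support in $\mathcal X\setminus\partial B(z^+,1)$ such that the following holds. Every policy has $\Delta(\pi,\tau)\le0$, and every policy that is not $\kappa$-tame has $\Delta(\pi,\tau)\le-c_\kappa$.*

*Proof.* Let $O_1$ be the open set of points with $\|x\|<8$ near which $a_{\rm ref}$ is constant and is the unique best action. It contains every point outside $U$ with $\|x\|<8$ and $|u|>2s$. Each ball of $U$ also contains an *anchor*: an interior point that lies in $O_1$ and in no other ball of $U$. In Geometry I, take $-0.285n$. In Geometry II, take $-0.505n$, $2e+0.01n$ and $3.5e+0.37n$. In Geometry I, we also put $O_2=\{x:1<\|x\|<2,\ u(x)\ne0\}$.

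A *$\rho$-test* of a bounded open set $O$ is a finite family of closed balls of positive radius in $O$ such that each $B(x,\rho)$, $x\in O$, contains one of them. Small balls around a $\rho/2$-net of $O$ form such a family. A policy *passes* if it induces the reference action at some point of every ball in the family.

*Passing a sufficiently fine test of $O_1$ implies (T1).* Let $\pi_j$ pass a $1/j$-test, and let $z$ be a subsequential limit of points of $S_k(\pi_j)\cap B(0,6)$, where $k\ge2$. If $x\in O_1$ and $\|x-z\|<1$, then along the subsequence all of $B(x,1/j)$ eventually obtains an action at least $k$. So $a_{\rm ref}(x)\ge k$.

It follows that $B(z,1)\subseteq U\cup\{|u|\le2s\}$. By Lemma C.1 this ball is a ball of $U$, and its anchor shows that $z\in S_k^{\rm ref}$.

Conversely, the anchor of a point $z\in R_k^{\rm ref}$ is eventually within $1+1/j$ of some point of $S_k(\pi_j)$. Every limit of such points is the center of a ball of $U$ containing the anchor, and so equals $z$. By compactness, (T1) holds for large $j$.

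*Passing a sufficiently fine test of $O_2$ implies (T2).* By the same argument, the open unit ball about any limit $z$ of points of $S_1(\pi_j)$ avoids $O_2\cap\{u<0\}$. This set contains an open half-ball centered at $\bar x$. Hence $\|z-\bar x\|\ge1$, with equality only if $z=z^-$. The tests near $\bar x$ on the side $u>0$ give $\limsup_j\operatorname{dist}(\bar x,S_1(\pi_j))\le1$. Together these facts imply (T2) for large $j$.

In Geometry II, let $\tau$ be uniform on the union of the balls of a sufficiently fine test of $O_1$. No policy gains at any point of these balls, and failing on one ball costs a positive constant.

In Geometry I, first fix a sufficiently fine test of $O_2$. Its balls are at positive distance from $U$. Next take a test of $O_1$ so fine that passing implies (T1) with a tolerance smaller than both $\kappa$ and this distance. A policy that passes it induces only actions $0$ and $1$ on the test balls of $O_2$, where the reference action is strictly the better of the two. Let $\tau$ be a mixture of the uniform distributions on the two tests. Give $O_2$ a positive weight so small that no gain there can recover half the cost of failing the test of $O_1$. ∎

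### C.2 Reports conceal thin layers

Fix $\kappa\le10^{-4}$ so small that the following holds, and call $\kappa$-tame policies simply *tame*:

$(\ast)$ Under a tame policy, each $x\in B(x^\circ,10\kappa)$ either obtains $k^+$ with a report within $1/100$ of $z^+$, or obtains $k^-$ with a report within $1/100$ of $z^-$.

In Geometry II this follows from (T1). In Geometry I, (T1) handles action $2$, and (T2) ensures that $x$ reaches $S_1$. A nearest point $z\in S_1$ satisfies $\|z-x^\circ\|\le1-s/2+21\kappa$ and $\|z-\bar x\|\ge1-\kappa$. Since $\|x^\circ-\bar x\|=s/2$, these inequalities force $z\to z^-$ as $\kappa\to0$.

Let $Y^\pm$ be the closed $1/50$-neighborhood of the segment $\{z^\pm+t(x^\circ-z^\pm):1/10\le t\le1/5\}$, and put $Y=Y^+\cup Y^-$. The set $Y^\pm$ is within $0.22$ of $z^\pm$, and $Y^-$ is at distance more than $1.06$ from $z^+$. Every tame policy, including the reference policy, therefore induces the action $k^\pm$ on $Y^\pm$.

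In Geometry I, write $x=(v,y)\in\mathbb R^2\times\mathbb R^{d-2}$ and put $f(x)=\|v\|^2$. In Geometry II, put $f(x)=\|x\|^2$.

**Lemma C.3** (Pooling). *Let $G\subseteq B(x^\circ,10\kappa)$ be a Borel set on which $f$ varies by at most $6h^2$. Let $\Phi$ map contexts to reports under a tame policy. Then for every Borel set $Z$,*
$$\operatorname{vol}(G\cap\Phi^{-1}Z)\le Ch^2\operatorname{vol}(Y\cap\Phi^{-1}Z).$$

*Proof.* By $(\ast)$, it suffices to bound the volume of the set $E$ of points of $G\cap\Phi^{-1}Z$ that obtain one given action $k=k^\pm$. For $t\in[1/10,1/5]$ and $x\in E$, put
$$\Psi_t(x)=tx+(1-t)\Phi(x).$$
This point lies in $Y^\pm$, so it obtains $k$. It lies strictly between $x$ and a nearest point $\Phi(x)$ of $S_k$, so $\Phi(x)$ is its unique nearest point in $S_k$. Thus $\Phi(\Psi_t(x))=\Phi(x)$, and $\Psi_t(E)\subseteq Y\cap\Phi^{-1}Z$.

Nearest-point maps satisfy $\langle\Phi(x)-\Phi(x'),x-x'\rangle\ge0$. Hence $\|\Psi_t(x)-\Psi_t(x')\|\ge t\|x-x'\|$ on $E$. So $\Psi_t$ has a $10$-Lipschitz inverse, and
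$$\operatorname{vol}(\Psi_t(E))\ge10^{-d}\operatorname{vol}(E).$$

Suppose now that $\Psi_t(x)=\Psi_{t'}(x')$. Then $x$ and $x'$ have the same report $z$ and lie on one ray from $z$. Moreover,
$$\|x-x'\|=\|x-z\|\,|t-t'|/t'\ge2|t-t'|.$$
At $x^\circ$, the derivative of $f$ in the direction of $x^\circ-z^\pm$ has absolute value at least $0.56$. By $(\ast)$, the derivative along $[x,x']$ has constant sign and absolute value at least $1/4$. Thus $\|x-x'\|\le24h^2$, and $|t-t'|\le12h^2$.

Values of $t$ spaced $13h^2$ apart therefore give at least $c/h^2$ disjoint sets $\Psi_t(E)$. Adding their volumes proves the claim. ∎

### C.3 Prizes and tolls

Fix $\tau$ from Lemma C.2. Choose $\kappa'\in(0,\kappa]$ so that $Y\cup\operatorname{supp}\tau$ is at distance more than $2\kappa'$ from $\partial B(z^+,1)$. Adding targets for action $k^+$ within $2\kappa'$ of $z^+$ to the reference policy then changes no action on $Y\cup\operatorname{supp}\tau$.

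Let $m=h^d$ in Geometry I and $m=h^{d+1}$ in Geometry II. Write $\mathcal L_E$ for Lebesgue measure restricted to $E$.

**Lemma C.4.** *For all small $h$, there are $N\asymp h^2/m$ sets $G_i$ of volume $O(m)$ that satisfy the hypothesis of Lemma C.3, and measures $\varphi_\omega$ indexed by $\omega\in\{0,1\}^N$, with the following properties.*

1. *Each $\varphi_\omega$ has density $O(1)$ and mass $O(h^2)$. Flipping $\omega_i$ adds or removes a fixed constant multiple of $\mathcal L_{G_i}$.*
2. *Each tame $\pi$ has an index set $I(\pi)$ such that $\Delta(\pi,\varphi_\omega)\le m\sum_{i\in I(\pi)}(C\omega_i-c)$ for all $\omega$.*
3. *For each $\omega$, some policy $\pi_\omega$ induces the reference action on $Y\cup\operatorname{supp}\tau$ and has $\Delta(\pi_\omega,\varphi_\omega)\ge cm\sum_i\omega_i$.*

*Proof in Geometry I.* Write $v=\rho\nu$ with $\|\nu\|=1$, and write $x^\circ=(\nu^\circ,0)$. Choose $N\asymp h^{-(d-2)}$ points $y_i\in\mathbb R^{d-2}$ of norm at most $\kappa'$, at pairwise distance more than $2h$. Define the prize cells and the toll region by
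$$\begin{aligned}G_i&=\{1+h^2\le\rho\le1+2h^2,\ \|\nu-\nu^\circ\|\le\kappa',\ \|y-y_i\|\le h\},\\ M&=\{1<\rho\le1+h^2/8,\ \|y\|\le1,\ |u|\ge3s\}.\end{aligned}$$
Set $\varphi_\omega=\lambda_1\mathcal L_M+\sum_i\omega_i\mathcal L_{G_i}$, with $\lambda_1>0$ chosen below. Property 1 is immediate. On $G_i$ the reference action is $1$, and action $2$ gains between $s/4$ and $s$. On $M$ the reference action is best, and action $2$ loses at least $2s$.

*Property 3.* For each $i$ with $\omega_i=1$, add $\{3h^2\nu^\circ\}\times B(y_i,h)$ to $R_2$. All of $G_i$ reaches this set, because
$$\|\rho\nu-3h^2\nu^\circ\|^2\le(1+2h^2)^2-5h^2+9h^4\le1.$$
Points of $M$ that reach it satisfy $\|y-y_i\|\le4h$, so they have volume $O(m)$. Choose $\lambda_1$ so small that their loss is at most half the gain on $G_i$.

*Property 2.* Let $I$ be the set of $i$ for which some point of $G_i$ obtains action $2$. By $(\ast)$, all other cells obtain the reference action. The total gain on the cells is thus at most $Cm\sum_{i\in I}\omega_i$.

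For $i\in I$, take a target $(w_i,y_i')\in S_2$ that is reached by some $(v,y)\in G_i$. By (T1), the target has norm at most $\kappa$. Also
$$\|w_i\|\ge h^2,\qquad\|y-y_i'\|^2\le1-(1-\|w_i\|)^2\le2\|w_i\|.$$
With $t_i=\frac12\sqrt{\|w_i\|}$, it follows that $B(y_i,h)\subseteq B(y_i',8t_i)$.

Now let $\langle\nu,w_i\rangle\ge\|w_i\|/2$, $1<\rho\le1+h^2/8$ and $y\in B(y_i',t_i)$. Then
$$\|\rho\nu-w_i\|^2+\|y-y_i'\|^2\le1+h^2/3-\|w_i\|+\|w_i\|^2+\|w_i\|/4\le1.\tag{4}$$
These directions $\nu$ form an arc of $120^\circ$. Requiring $|u|\ge3s$ for all such $\rho$ removes only directions whose first coordinate lies in an interval of length $8s$, which is less than $60^\circ$ in total. So for each $y\in B(y_i',t_i)$, action $2$ is obtained on a slice of $M$ of area at least $ch^2$.

By the Vitali covering lemma in $\mathbb R^{d-2}$,
$$\operatorname{vol}\Big(\bigcup_{i\in I}B(y_i',t_i)\Big)\ge24^{-(d-2)}\operatorname{vol}\Big(\bigcup_{i\in I}B(y_i',8t_i)\Big)\ge c|I|h^{d-2}.$$
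The loss on $M$ is therefore at least $cm|I|$. ∎

*Proof in Geometry II.* Here a ball that collects a known gain at its front must either advance far enough to pay a large toll, or cover a hidden loss at its back. The prize is the absence of that loss.

Write $x=\rho\nu$ with $\|\nu\|=1$. We repeatedly use the identity
$$\|\rho\nu-\rho'\nu'\|^2=(\rho-\rho')^2+\rho\rho'\|\nu-\nu'\|^2.\tag{5}$$
Let $A\ge3$ be a constant. Choose $N\asymp(Ah)^{-(d-1)}$ unit vectors $\nu_i$ within $\kappa'$ of $e$, at distance at least $10Ah$ from each other and from $e$. Define the front cells, back cells and toll region by
$$\begin{aligned}F_i&=\{1-2h^2\le\rho\le1-h^2,\ \|\nu-\nu_i\|\le h\},\\ G_i&=\{3-2A^2h^2\le\rho\le3-2A^2h^2+h^2,\ \|\nu-\nu_i\|\le3Ah\},\\ M&=\{1<\rho\le1+h^2/8,\ |u|\ge3s\}\setminus B(2e,1).\end{aligned}$$
Set
$$\varphi_\omega=\lambda_1\mathcal L_M+\sum_i\mathcal L_{F_i}+\lambda_2\sum_i(1-\omega_i)\mathcal L_{G_i}.$$
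We choose $\lambda_1$, $A$ and $\lambda_2$ in that order, and then take $h$ small. Within this proof, $c$ and $C$ do not depend on these three constants. Property 1 is immediate.

By (5), a unit ball centered at $\rho'\nu'$ with $1.9\le\rho'\le2$ meets the back cells only in directions within $Ah$ of $\nu'$. In particular, $B(2e,1)$ misses every back cell. It also misses the front cells, and it meets the shell $1<\rho\le1+h^2/8$ only in directions within $h$ of $e$. The rewards therefore behave as follows.

- On $F_i$, we have $u\approx1/4$ and the reference action is $2$. Action $3$ gains at least $1/10$, and no action gains more than $1$.
- On $G_i$, we have $u\approx-1/4$ and the reference action is $2$. Tame policies induce only actions $2$ and $3$, and action $3$ loses at least $1/10$.
- On $M$, the reference action is best, and every action $k\ge2$ loses at least $s/2$.

Put $\gamma=\operatorname{vol}(F_i)\asymp m$.

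*Property 3.* For each $i$ with $\omega_i=1$, add $(2-4h^2)\nu_i$ to $R_3$. All of $F_i$ reaches this point, since $(1-2h^2)^2+2h^2\le1$. Points of $M$ that reach it satisfy $\|\nu-\nu_i\|\le3h$, so they have volume at most $Cm$. No back cell other than $G_i$ reaches it, and $G_i$ has no mass. Choose $\lambda_1$ so small that the loss on $M$ is at most $\gamma/20$ per added point.

*Property 2.* Let $I$ be the set of $i$ for which some point of $F_i$ obtains an action other than $2$. The total gain on the front cells is at most $\gamma|I|$, and there is no gain elsewhere. It suffices to find losses of at least $2\gamma\sum_{i\in I}(1-\omega_i)$, since then $\Delta(\pi,\varphi_\omega)\le\gamma\sum_{i\in I}(2\omega_i-1)$.

Suppose first that some front point obtains an action below $2$. By (T1) there is $w\in S_2$ with $\|w\|\le\kappa$, and now $\|w\|>h^2$. As in (4), every point with $1<\rho\le1+h^2/8$ and $\langle\nu,w\rangle\ge\|w\|/2$ reaches $w$. The function $u$ varies by at least $1/2$ over this cap of directions, so a constant fraction of these points lie in $M$. The loss is at least $c\lambda_1h^2$. This exceeds $2\gamma N\le CA^{-(d-1)}h^2$ when $A$ is large.

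Otherwise, for each $i\in I$, some $\rho\nu\in F_i$ reaches a target $(2-\zeta)\nu'\in S_3$ within $\kappa$ of $2e$. Necessarily $\zeta>0$. By (5), the unit vectors that reach this target form the cap
$$\{\nu'':\|\nu''-\nu'\|\le\sqrt\zeta\}.$$
Near $e$, moving radially outward decreases the distance to the target. Hence this cap contains $\nu$, and every point of $M$ whose direction lies in the cap reaches the target.

**Case 1:** $\zeta>A^2h^2$. The cap contains a cap of radius $Ah$ that contains $\nu$. All directions in the smaller cap are within $3Ah$ of $\nu_i$, so these smaller caps are disjoint for different $i$. The loss on $M$ in these directions is at least $c\lambda_1A^{d-1}m$, which exceeds $2\gamma$ when $A$ is large.

**Case 2:** $\zeta\le A^2h^2$. Then $\|\nu'-\nu_i\|\le(A+1)h$. The points of $G_i$ with direction within $h$ of $\nu'$ thus have volume at least $cm$. By (5), their squared distance to the target is at most
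$$\big(1-(A^2-1)h^2\big)^2+6h^2\le1,$$
so they obtain action $3$. The loss is at least $c\lambda_2m(1-\omega_i)$, which is at least $2\gamma(1-\omega_i)$ when $\lambda_2$ is large. ∎

### C.4 Proof of Theorem 4.1

For a small constant $\lambda>0$, draw contexts i.i.d. from
$$\mu_\omega=\lambda\mathcal L_Y+\lambda\varphi_\omega+w_\omega\tau,\tag{6}$$
where $w_\omega\ge1/2$ makes the total mass one. These densities are bounded independently of $h$, which defines $L_0$. If $\lambda$ is small enough, Lemmas C.2 and C.4 give constants $0<c_1\le C_1$ such that
$$\begin{aligned}\Delta(\pi,\mu_\omega)&\le-c_1&&\text{if $\pi$ is not tame},\\ \Delta(\pi,\mu_\omega)&\le m\sum_{i\in I(\pi)}(C_1\omega_i-c_1)&&\text{if $\pi$ is tame},\\ \Delta(\pi_\omega,\mu_\omega)&\ge c_1m\sum_i\omega_i.\end{aligned}\tag{7}$$

**Information in one round.** Fix all coordinates of $\omega$ except the $i$th. Label the two resulting distributions so that
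$$\mu^+-\mu^-=c'\big(\mathcal L_{G_i}-\operatorname{vol}(G_i)\tau\big)$$
for a constant $c'>0$. For a fixed policy, let $P_\mu$ be the measure induced by $\mu$ on the observation $(x',\tilde r)$. Since $\mu^-\le(1+Cm)\mu^+$, every policy satisfies
$$\operatorname{KL}(P_{\mu^-}\|P_{\mu^+})\le Cm.\tag{8}$$

Now let the policy be tame. Each value of $\tilde r$ has probability between $1/4$ and $3/4$ at every context. Lemma C.3 therefore gives
$$P_{\mathcal L_{G_i}}\le Ch^2P_{\mathcal L_Y}\le C'h^2P_{\mu^+}.$$
Also $P_\tau\le2P_{\mu^+}$. Bounding KL divergence by $\chi^2$ divergence, we obtain
$$\operatorname{KL}(P_{\mu^-}\|P_{\mu^+})\le C\int\frac{dP_{\mathcal L_{G_i}}}{dP_{\mu^+}}\,dP_{\mathcal L_{G_i}}+Cm^2\int\frac{dP_\tau}{dP_{\mu^+}}\,dP_\tau\le Ch^2m.\tag{9}$$

**Information in all rounds.** Draw the $\omega_i$ independently, with $\mathbb P(\omega_i=1)=q:=c_1/(2C_1)\le1/2$. Since we average over $\omega$, we may assume that the algorithm is deterministic. Let $W$ be the expected number of rounds in which its policy is not tame. Conditionally on either value of $\omega_i$, this expectation is at most $W/q$.

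Combine (8) and (9) with the chain rule, convexity of KL divergence, and Pinsker's inequality. The laws of the transcript given $\omega_i=0$ and given $\omega_i=1$ are then within total variation distance
$$\beta:=\min\Big\{1,\sqrt{C_2(Th^2m+mW)}\Big\}$$
for a constant $C_2$.

**Regret.** Let $E$ be the event that $\pi_t$ is tame and $i\in I(\pi_t)$. Since $\mathbb P(E\mid\omega_i=1)\le\mathbb P(E)+\beta$,
$$\mathbb E\big[\mathbf 1_E(C_1\omega_i-c_1)\big]=\tfrac{c_1}2\,\mathbb P(E\mid\omega_i=1)-c_1\mathbb P(E)\le c_1\beta/2.$$
Comparing the algorithm with $\pi_\omega$ and using (7) gives
$$\mathbb E[\operatorname{Reg}(T)]\ge c_1TNm\,(q-\beta/2)+c_1W.\tag{10}$$

Put $\xi_0=q^2/(2C_2)$. Choose $h$ so that $Th^2m=\xi$, where $\xi\le\xi_0$ is a small constant. Then $TNm\asymp\xi/m$.

- If $mW\le\xi_0$, then $\beta\le q$, and (10) is at least $c_1qTNm/2$.
- If $mW>\xi_0$, then (10) is at least $c_1(\xi_0-C\xi)/m$.

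For $\xi$ small enough, both bounds are $\Omega(1/m)$, and some $\omega$ attains at least the average. In Geometry I we have $h\asymp T^{-1/(d+2)}$, so $1/m\asymp T^{d/(d+2)}$. In Geometry II we have $h\asymp T^{-1/(d+3)}$, so $1/m\asymp T^{(d+1)/(d+3)}$. ∎

### C.5 Proof of Theorem 4.2

In (6), replace $\varphi_\omega$ by $h^{-2}\varphi_\omega$, which has mass $O(1)$. For a small constant $\lambda$, the inequalities (7) hold with $m$ replaced by $m'=m/h^2\asymp1/N$. Since $d\ge3$, we have $m'\to0$ as $h\to0$.

Draw contexts from $(1-c_0)\mu_\omega+c_0\operatorname{Unif}(\mathcal X)$. The likelihood-ratio argument for (8) still bounds the divergence per round by $Cm'$, even if the true context is revealed. Given $T$, choose $h$ so small that the total variation distance between the two conditional transcript laws is at most $q$.

The uniform component changes the expected regret against $\pi_\omega$ by at most $c_0T$. The derivation of (10) therefore gives
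$$\mathbb E[\operatorname{Reg}(T)]\ge(1-c_0)\,c_1qTNm'/2-c_0T.$$
Since $Nm'\asymp1$, this is at least $cT$ for a sufficiently small constant $c_0$. ∎
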